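\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Eigenvalues of convex elliptic operators in $\RN$]
{Eigenvalues of convex nonlinear elliptic operators in $\RN$:
a proof without Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Roychowdhury showed that the eigenvalues of a convex, positively
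homogeneous elliptic operator in $\RN$ that have an eigenfunction of a given
sign form a closed half-line, ending at the generalized principal eigenvalue.
We give a short proof that uses no eigenvalue theory in bounded domains. One
iteration and one compactness argument cover both signs and the whole half-line,
endpoint included. We also give short proofs of their comparison of three
generalized eigenvalues and of their maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the values of $\lambda$ for which
\[
F(D^2\varphi,D\varphi,\varphi,x)+\lambda\varphi=0\quad\text{in }\RN
\]
has a positive, or a negative, solution. Here $F$ is convex, positively
$1$-homogeneous and locally uniformly elliptic. Biswas and Roychowdhury
\cite[Theorem~2.1]{BRo} proved that these values form the half-lines
$(-\infty,\lambda_1^+(F)]$ and $(-\infty,\lambda_1^-(F)]$ respectively. Our aim
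is a simpler proof of this theorem under the same hypotheses.

That a homogeneous nonlinear operator has one principal eigenvalue for each sign
goes back to Pucci \cite{P} and, for Bellman operators, to Lions \cite{L}.
Following the supersolution approach of Berestycki, Nirenberg and Varadhan
\cite{BNV}, the nonlinear theory in bounded domains was developed by Quaas and
Sirakov \cite{QS}, Birindelli and Demengel \cite{BD07} and Armstrong \cite{Ar},
among others. In unbounded domains, the half-line theorem for linear operators
is found in Agmon \cite{Ag} and, with a Dirichlet condition, in Berestycki and
Rossi \cite{BR}. There are versions for singular fully nonlinear operators
\cite{BD10}, the $p$-Laplacian \cite{NV} and the infinity Laplacian \cite{BV}.

The proof in \cite{BRo} is built on the bounded-domain theory and has four
cases. For each sign, the endpoint is reached through the Dirichlet eigenpairs of
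large balls \cite[Theorem~1.1]{QS}. The other points are reached through the
maximum principle and existence theorems below the Dirichlet eigenvalues
\cite[Theorems~1.5, 1.8 and~1.9]{QS}, and these theorems differ for the two
signs. We use none of them. Instead we make two observations.
\begin{itemize}
\item Approximate solutions in balls are enough, and the definition of
$\lambda_1^\pm$ supplies them. A positive supersolution bounds an increasing
iteration, so the increments tend to zero. Up to a constant factor, the increment
is the error in the equation.
\item The limit of the approximate solutions can be identified by solving one more
Dirichlet problem and comparing. This gives its regularity and its equation
together, without any estimate on the derivatives of the approximations.
\end{itemize}
We quote only three standard local results: the Aleksandrov--Bakelman--Pucci (ABP)
estimate, the Krylov--Safonov estimate, and solvability of the Dirichlet problem
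for a convex operator that is nonincreasing in $u$. They contain no information
about eigenvalues, and the theory in \cite{QS} already rests on them.

The individual devices are classical. Exhausting the domain, normalizing at a
point and applying Harnack's inequality is the scheme of \cite{Ag,BR,BRo}. The
closest nonlinear argument we know is that of Birindelli and Demengel
\cite[Section~5.1]{BD10}. Like us they use the boundary value $1$, but they take
their solutions from the eigenvalue theory of bounded domains. Monotone iteration
is the method of Amann \cite{Am} and Sattinger \cite{Sa}, and it appears in this
subject in \cite{BD07,QS} and \cite[Lemma~3.3]{BRo}. The second observation
imitates the textbook proof that a uniform limit of harmonic functions is
harmonic. Our contribution is to arrange these devices so that the bounded-domain
eigenvalue theory is not needed.

Section~\ref{S2} contains the hypotheses and statements, and Section~\ref{S3} the
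proofs. The main theorem depends only on Lemmas~\ref{L1} and~\ref{L2}.

\section{Statement of main results}\label{S2}

\subsection{Model and assumptions}
The setting is that of \cite{BRo}. Let $\nu,\Lambda,\gamma,\delta$ be nonnegative,
locally bounded functions on $\RN$, with $\nu\le\Lambda$ and $\nu$ locally bounded
away from zero. For $M$ in the space $\cS_N$ of symmetric $N\times N$ matrices,
let
\[
\cM^+(x,M)=\sup_{\nu(x)I\le A\le\Lambda(x)I}\trace(AM).
\]
Throughout, $F\colon\cS_N\times\RN\times\RR\times\RN\to\RR$ is a Borel function
satisfying the following.
\begin{itemize}
\item[(H1)] $F(tM,tp,tu,x)=tF(M,p,u,x)$ for all $t>0$.
\item[(H2)] $F(\cdot,\cdot,\cdot,x)$ is convex for every $x$.
\item[(H3)] For all values of the arguments,
\[
F(M,p,u,x)-F(M',p',u',x)\le\cM^+(x,M-M')+\gamma(x)|p-p'|+\delta(x)|u-u'|.
\]
\item[(H4)] $F(M,0,0,x)$ is continuous in $(M,x)$.
\end{itemize}
Exchanging the two sets of arguments in (H3) gives the matching lower bound. We
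write $F[u]=F(D^2u,Du,u,x)$. Equations and differential inequalities are meant
almost everywhere, for functions in $\Wl^{2,N}$; such functions are continuous.
The generalized principal eigenvalues are
\begin{align*}
\lambda_1^+(F)&=\sup\{\lambda\in\RR:\ \exists\,\psi\in\Wl^{2,N}(\RN),\
 \psi>0,\ F[\psi]+\lambda\psi\le0\},\\
\lambda_1^-(F)&=\sup\{\lambda\in\RR:\ \exists\,\psi\in\Wl^{2,N}(\RN),\
 \psi<0,\ F[\psi]+\lambda\psi\ge0\},
\end{align*}
where $\sup\emptyset=-\infty$.

\subsection{Main results}

\begin{definition}
$\cE^+(F)$ is the set of $\lambda\in\RR$ for which $F[\varphi]+\lambda\varphi=0$
has a positive solution $\varphi\in\Wl^{2,p}(\RN)$ with $p>N$. The set $\cE^-(F)$
is defined in the same way with negative solutions.
\end{definition}

The main theorem is \cite[Theorem~2.1]{BRo}.

\begin{theorem}\label{T1}
We have $\lambda_1^\pm(F)<\infty$ and
\[
\cE^+(F)=(-\infty,\lambda_1^+(F)],\qquad \cE^-(F)=(-\infty,\lambda_1^-(F)],
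\]
an interval being empty if its endpoint is $-\infty$. Each of these eigenvalues has
an eigenfunction of the corresponding sign that lies in $\Wl^{2,p}(\RN)$ for every
$p<\infty$.
\end{theorem}

To treat the two signs together, set
\[
G(M,p,u,x)=-F(-M,-p,-u,x).
\]
This operator is concave and satisfies (H1), (H3) and (H4). Replacing $\psi$ by
$-\psi$ shows that $\lambda_1^-(F)=\lambda_1^+(G)$ and $\cE^-(F)=\cE^+(G)$.
\emph{From now on $H$ denotes either $F$ or $G$}, and we write $\lambda_1(H)$ and
$\cE(H)$ for $\lambda_1^+(H)$ and $\cE^+(H)$.

Two further theorems of \cite{BRo} follow at little extra cost. With $\psi$ ranging
over $\Wl^{2,N}(\RN)$, and $\beta$ a positive function, put
\begin{align*}
\lambda_1'(H)&=\inf\{\lambda:\ \exists\,\psi>0\text{ bounded},\
 H[\psi]+\lambda\psi\ge0\},\\
\lambda_\beta''(H)&=\sup\{\lambda:\ \exists\,\psi\ge\beta,\
 H[\psi]+\lambda\psi\le0\}.
\end{align*}
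We write $\lambda_1''(H)$ when $\beta\equiv1$. These are the ``plus'' quantities of
\cite{BRo} when $H=F$, and the ``minus'' quantities when $H=G$. The next two
statements are \cite[Theorems~2.2 and~2.4]{BRo}.

\begin{theorem}\label{T2}
\textup{(i)} $\lambda_1'(H)\le\lambda_1(H)$.

\textup{(ii)} $\lambda_1''(H)\le\lambda_1'(H)$, provided that
\begin{equation}\label{growth}
\sup_{\RN}\delta<\infty,\qquad \gamma(x)=O(|x|),\qquad \Lambda(x)=O(|x|^2)
\qquad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Assume that, for some $\sigma>0$, one of the following holds:
\begin{itemize}
\item[(a)] $\beta(x)=o(|x|^\sigma)$ at infinity, and \eqref{growth} is satisfied;
\item[(b)] $\beta(x)=o(e^{\sigma|x|})$ at infinity, and $\delta,\gamma,\Lambda$ are
bounded.
\end{itemize}
If $\lambda_\beta''(H)>0$, then every $u\in\Wl^{2,N}(\RN)$ with $H[u]\ge0$ and
$\sup u/\beta<\infty$ is nonpositive.
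\end{theorem}

\subsection{Motivation}
The model case is the Bellman operator $F[u]=\sup_\alpha L_\alpha u$ of
risk-sensitive control, with each $L_\alpha$ linear. Here
$G[u]=\inf_\alpha L_\alpha u$. In a bounded domain the two Dirichlet eigenvalues of
$F$ differ in general, and for $\lambda$ between them the operator $F+\lambda$ has
no comparison principle. This is why the two signs need separate existence theorems
in \cite{QS}. We shall solve equations only for $H-\theta$ with $\theta$ large,
where comparison always holds and the two signs behave alike.

\section{Proofs of main results}\label{S3}

Let $B_r$ be the open ball of radius $r$ about $0$, and put
\[
E(\Omega)=\Wl^{2,N}(\Omega)\cap C(\overline\Omega),\qquad
H_\theta[u]=H[u]-\theta u.
\]
We first state the results that we quote. The following one is due to
\'Swi\k{e}ch \cite[Theorem~3.1]{Sw}. See also \cite[Theorem~3.4]{QS} and, for
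regularity up to the boundary, \cite[Theorem~4.6]{W}.

\begin{theorem}\label{Dir}
Let $B$ be a ball, $\theta\ge\sup_B\delta$ and $N<p<\infty$. For every
$f\in L^\infty(B)$ and $\phi\in C(\partial B)$ there is
$u\in\Wl^{2,p}(B)\cap C(\overline B)$ with $H_\theta[u]=f$ in $B$ and $u=\phi$ on
$\partial B$.
\end{theorem}

The hypotheses of the cited theorem hold for $F-\theta u$ on $\overline B$. This
operator is uniformly elliptic, convex in $M$, Lipschitz in the gradient and in
$u$, and nonincreasing in $u$. By (H1) and (H4) it vanishes at $(0,0,0,x)$, and
$|F(M,0,0,x)-F(M,0,0,y)|\le\omega(|x-y|)\,|M|$ for a modulus of continuity
$\omega$. The case $H=G$ follows by changing the signs of $u$, $f$ and $\phi$.
Convexity, (H4) and the $W^{2,p}$ theory enter this note only through
Theorem~\ref{Dir}.

The other two results are linear. They are the ABP estimate
\cite[Theorem~9.1]{GT}, and the Harnack and H\"older estimates of Krylov and
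Safonov \cite[Theorems~9.20, 9.22 and Corollary~9.24]{GT}, which we combine in one
inequality.

\begin{theorem}\label{Lin}
Let $Lz=\trace(AD^2z)+b\cdot Dz+cz$ be uniformly elliptic, with bounded measurable
coefficients, in a bounded open set $\Omega$, and let $z\in E(\Omega)$.
\begin{itemize}
\item[(i)] If $c\le0$, then
$\sup_\Omega z\le\sup_{\partial\Omega}z^++C\norm{(-Lz)^+}_{L^N(\Omega)}$.
\item[(ii)] If $z\ge0$, and $B'\Subset\Omega$ are concentric balls, then
$\norm{z}_{C^\alpha(\overline{B'})}\le
C\bigl(\inf_{B'}z+\norm{Lz}_{L^N(\Omega)}\bigr)$.
\end{itemize}
The constants $C$ and $\alpha\in(0,1)$ depend only on $N$, the sets, the
ellipticity constants and the bounds on $b$ and $c$.
\end{theorem}

These estimates pass to $H$ in the usual way. Let $B$ be a ball and $u,v\in E(B)$.
In (H3), replace $\nu,\Lambda,\gamma,\delta$ by their constant bounds on $B$. Then
$H[u]-H[v]$ lies between $L^-(u-v)$ and $L^+(u-v)$, for two linear operators
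$L^\pm$ whose measurable coefficients obey those bounds. So it equals $L(u-v)$ for
a pointwise convex combination $L$ of $L^\pm$. For $\theta\ge\sup_B\delta$,
part~(i) applied to $L-\theta$ gives
\begin{equation}\label{ABP}
\sup_B\,(u-v)\le\sup_{\partial B}\,(u-v)^+
 +C\norm{(H_\theta[v]-H_\theta[u])^+}_{L^N(B)}.
\end{equation}
In particular we have \emph{comparison}: if $H_\theta[u]\ge H_\theta[v]$ in $B$ and
$u\le v$ on $\partial B$, then $u\le v$ in $B$. Since $H[0]=0$, part~(ii) gives,
for $v\ge0$ and $q\in L^\infty(B)$,
\begin{equation}\label{KS}
\norm{v}_{C^\alpha(\overline{B'})}\le
 C\Bigl(\inf_{B'}v+\norm{H[v]+qv}_{L^N(B)}\Bigr).
\end{equation}
The constants do not depend on $u$ or $v$, and they depend on $q$ only through a
bound for $|q|$.

\medskip
We now prove Theorem~\ref{T1}. The first lemma turns a supersolution into
approximate solutions, and the second turns approximate solutions into an
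eigenfunction.

\begin{lemma}\label{L1}
Let $B=B_r$ and $\mu\in\RR$. Suppose that $\psi\in E(B)$ is positive on
$\overline B$ and satisfies $H[\psi]+\mu\psi\le0$ in $B$. Then for every
$\varepsilon>0$ there is $v\in E(B)$ with
\[
v\ge0,\qquad v(0)=1,\qquad \norm{H[v]+\mu v}_{L^N(B)}\le\varepsilon.
\]
\end{lemma}

\begin{proof}
By (H1) we may assume $\psi\ge1$. Let $\theta=\sup_B\delta+|\mu|$, so that
$\theta+\mu\ge0$. Starting from $u_0=0$, use Theorem~\ref{Dir} to solve
\[
H_\theta[u_k]=-(\theta+\mu)u_{k-1}\ \text{ in }B,\qquad u_k=1\ \text{ on }\partial B.
\]
Since $H_\theta[u_1]=0=H_\theta[u_0]$, comparison gives $u_0\le u_1$, and then
$u_k\le u_{k+1}$ by induction. If $u_{k-1}\le\psi$, then
$H_\theta[u_k]\ge-(\theta+\mu)\psi\ge H_\theta[\psi]$, so $u_k\le\psi$. Thus
$(u_k)$ is nondecreasing and bounded, and by dominated convergence
\[
H[u_k]+\mu u_k=(\theta+\mu)(u_k-u_{k-1})\longrightarrow0\quad\text{in }L^N(B).
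\]
Moreover $u_k(0)\ge u_1(0)>0$. Indeed, if $u_1(0)=0$, then \eqref{KS} with
$q=-\theta$ would give $u_1\equiv0$ in $B$, contradicting the boundary value. Take
$v=u_k/u_k(0)$ with $k$ large.
\end{proof}

For Theorem~\ref{T1}, the next lemma is needed only with constant $q_n$.

\begin{lemma}\label{L2}
Let $q_n$ be measurable functions on $B_n$, with all $|q_n|$ dominated by one
locally bounded function on $\RN$. Let $v_n\in E(B_n)$ satisfy
\[
v_n\ge0,\qquad v_n(0)=1,\qquad
\varepsilon_n:=\norm{H[v_n]+q_nv_n}_{L^N(B_n)}\to0.
\]
Then a subsequence of $(v_n)$ converges locally uniformly to a function
$\varphi>0$. If $q_n\to q$ pointwise along this subsequence, then
$\varphi\in\Wl^{2,p}(\RN)$ for all $p<\infty$, and $H[\varphi]+q\varphi=0$ in $\RN$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $R>0$ and $n\ge2R$, estimate \eqref{KS} in $B_{2R}$ gives
\[
1\le\norm{v_n}_{C^\alpha(\overline B_R)}
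 \le C\Bigl(\inf_{B_R}v_n+\varepsilon_n\Bigr)\le C(1+\varepsilon_n),
\]
where $C$ and $\alpha$ depend on $R$ but not on $n$. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly in $\RN$ to a continuous
function $\varphi$. The same inequalities show that $\varphi\ge1/C$ on $B_R$.

\textbf{Step 2.} Fix a ball $B$ and $p\in(N,\infty)$, and let $\theta=\sup_B\delta$.
Theorem~\ref{Dir} provides $w\in\Wl^{2,p}(B)\cap C(\overline B)$ with
\[
H_\theta[w]=-(\theta+q)\varphi\ \text{ in }B,\qquad w=\varphi\ \text{ on }\partial B.
\]
Along the subsequence, $v_n\to w$ uniformly on $\partial B$, and
\[
H_\theta[v_n]=\bigl(H[v_n]+q_nv_n\bigr)-(\theta+q_n)v_n
 \longrightarrow H_\theta[w]\quad\text{in }L^N(B).
\]
By \eqref{ABP}, applied to $v_n-w$ and to $w-v_n$, we get $v_n\to w$ uniformly in
$B$. Hence $\varphi=w$ in $B$, which gives both the regularity and the equation.
\end{proof}

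\begin{proof}[Proof of Theorem~\ref{T1}]
A positive eigenfunction is admissible in the definition of $\lambda_1(H)$, so
every $\lambda\in\cE(H)$ satisfies $\lambda\le\lambda_1(H)$.

Conversely, let $\lambda\le\lambda_1(H)$ be real, and put $q_n=\lambda-1/n$. Since
$q_n<\lambda_1(H)$, there is a positive $\psi_n\in\Wl^{2,N}(\RN)$ with
$H[\psi_n]+q_n\psi_n\le0$. Lemma~\ref{L1} in $B_n$, with $\mu=q_n$ and
$\varepsilon=1/n$, gives functions $v_n$ to which Lemma~\ref{L2} applies. The limit
$\varphi$ is positive, lies in every $\Wl^{2,p}(\RN)$, and solves
$H[\varphi]+\lambda\varphi=0$. Thus $\lambda\in\cE(H)$.

For completeness we check that $\lambda_1(H)<\infty$, using a barrier as in
\cite[Lemma~1.1]{BNV}. In $B_1$ let $s=1-|x|^2$ and $w=s^2$, so that $Dw=-4sx$ and
$D^2w=8x\otimes x-4sI$. With $a=\inf_{B_1}\nu>0$, (H3) gives
\[
H[w]\ge8a(1-s)-Cs\ge-Ks^2=-Kw
\]
for some constants $C,K>0$. Suppose that $H[\psi]+\lambda\psi\le0$ in $\RN$, with
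$\psi>0$ and $\lambda>K$. Scale $\psi$ so that $\max_{\overline B_1}w/\psi=1$. Put
$\theta=\sup_{B_1}\delta$ and $\tau=(\theta+K)/(\theta+\lambda)<1$. Then
$H_\theta[w]\ge-(\theta+K)\psi\ge H_\theta[\tau\psi]$, so $w\le\tau\psi$ by
comparison. This contradicts the scaling, and hence $\lambda_1(H)\le K$.
\end{proof}

This completes the proof of the main theorem. We turn to the two supplementary
results.

The use of a logistic equation for Theorem~\ref{T2}(i) comes from \cite{BR,BRo}.
In \cite{BRo} a Dirichlet eigenfunction keeps the solutions from tending to zero.
Here we note that if they did tend to zero, their normalizations would converge to
an eigenfunction.

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(i)}]
Let $\lambda>\lambda_1(H)$ and $g(x)=|H(0,0,1,x)+\lambda|$. Fix $n$, and set
\[
\theta=\sup_{B_n}(\delta+2g)+|\lambda|,\qquad h(x,s)=(\theta+\lambda)s-g(x)s^2.
\]
In $B_n$, the function $h(x,\cdot)$ is nondecreasing on $[0,1]$, with $h(x,0)=0$
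and $H_\theta[1]\le-h(x,1)$. Starting from $u_0=0$, solve
\[
H_\theta[u_k]=-h(x,u_{k-1})\ \text{ in }B_n,\qquad u_k=1\ \text{ on }\partial B_n.
\]
As in Lemma~\ref{L1}, comparison gives $0\le u_1\le u_2\le\dots\le1$, and
\eqref{KS} gives $u_1(0)>0$. Therefore
\[
H[u_k]+(\lambda-gu_k)u_k=h(x,u_k)-h(x,u_{k-1})\longrightarrow0
\quad\text{in }L^N(B_n).
\]
Put $t_n=u_k(0)$, $v_n=u_k/t_n$ and $q_n=\lambda-t_ngv_n$, with $k=k(n)$ so large
that $\norm{H[v_n]+q_nv_n}_{L^N(B_n)}\le1/n$. Since $0\le t_nv_n\le1$, we have
$|q_n|\le|\lambda|+g$. Pass to a subsequence along which $t_n\to t\in[0,1]$.
Lemma~\ref{L2} then gives $\varphi>0$ with
\[
H[\varphi]+\lambda\varphi=tg\varphi^2\ge0,\qquad t\varphi\le1\qquad\text{in }\RN.
\]
We cannot have $t=0$, because $\lambda>\lambda_1(H)$. So $\varphi$ is bounded, and
$\lambda_1'(H)\le\lambda$.
\end{proof}

The second part of Theorem~\ref{T2} follows from the maximum principle, which we
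prove first. The barrier $\chi$ below is, up to smoothing, that of \cite{BR,BRo}.

\begin{proof}[Proof of Theorem~\ref{T3}]
The operator $P[z]=\cM^+(x,D^2z)+\gamma|Dz|$ is subadditive and positively
homogeneous. With $\rho=(1+|x|^2)^{1/2}$, let $\chi=\rho^\sigma$ in case~(a) and
$\chi=e^{\sigma\rho}$ in case~(b). Then $\rho|D\chi|+\rho^2|D^2\chi|=O(\chi)$ in
case~(a), and $|D\chi|+|D^2\chi|=O(\chi)$ in case~(b). In both cases
$P[\chi]\le C\chi$ in $\RN$ for some $C>0$, and $\beta=o(\chi)$ at infinity.

Choose $\mu>0$ and $\psi\ge\beta$ with $H[\psi]+\mu\psi\le0$. Then
$\kappa=\sup u/\psi$ is finite. Suppose that $\kappa>0$. Let $d=\sup\delta$, choose
$s\in(0,\kappa)$ with $s\mu\ge(C+d)(\kappa-s)$, and put $z=u-s\psi$. Since
$z\le(\kappa-s)\psi$, (H3) gives
\[
P[z]\ge H[u]-sH[\psi]-dz\ge s\mu\psi-dz\ge Cz\quad\text{in }\{z>0\}.
\]
For $\varepsilon>0$, the open set $\Omega=\{z>\varepsilon\chi\}$ is bounded,
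because $z\le u^+=o(\chi)$. In $\Omega$ we have
\[
P[z-\varepsilon\chi]\ge P[z]-\varepsilon P[\chi]\ge C(z-\varepsilon\chi)\ge0.
\]
So $L(z-\varepsilon\chi)\ge0$ in $\Omega$ for a linear operator $L$ as in
Theorem~\ref{Lin} with $c=0$, while $z-\varepsilon\chi=0$ on $\partial\Omega$. By
Theorem~\ref{Lin}(i), $\Omega$ must be empty. Letting $\varepsilon\to0$ gives
$u\le s\psi$, which contradicts $s<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\textup{(ii)}]
We argue as in \cite{BRo}. Let $\lambda<\lambda_1''(H)$. The operator $F+\lambda u$
satisfies (H1)--(H4) and \eqref{growth}, with $\delta+|\lambda|$ in place of
$\delta$, and $\lambda_1''(H+\lambda u)>0$. By Theorem~\ref{T3} with
$\beta\equiv1$, no bounded positive function satisfies $H[\psi]+\lambda\psi\ge0$.
As this holds for every $\lambda<\lambda_1''(H)$, we get
$\lambda_1'(H)\ge\lambda_1''(H)$.
\end{proof}

Finally, the approximation by balls, with which the proof in \cite{BRo} begins,
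comes out as a by-product.

\begin{remark}
Define $\lambda_1(H,B_n)$ like $\lambda_1(H)$, but with supersolutions in $B_n$.
These numbers are nonincreasing in $n$ and are at least $\lambda_1(H)$. In the proof
of Theorem~\ref{T1}, it is enough for $\psi_n$ to be a positive supersolution in
$B_{n+1}$. Hence every real $\lambda\le\inf_n\lambda_1(H,B_n)$ belongs to $\cE(H)$,
and so $\lambda_1(H,B_n)\to\lambda_1(H)$.
\end{remark}

\end{document}
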